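\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bl}{\bar{l}}
\newcommand{\bq}{\bar{q}}
\newcommand{\eps}{\epsilon}
\newcommand{\gl}{\lambda}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\sq}{\square}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of Stability for Hermitian Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

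\begin{abstract}
We give a short proof of the theorem of Streets and Tian that
K\"ahler-Einstein metrics with negative or zero first Chern class are
dynamically stable under Hermitian curvature flow.  One curvature identity shows
that the velocity of the flow controls the torsion, and that the torsion
controls the part of the velocity which the linearized flow does not damp.
Convergence then follows from an $L^2$ estimate.  We use neither the Calabi-Yau
theorem nor any other information about nearby stationary metrics.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the stability theorem for Hermitian curvature flow by a
direct energy argument.  Let $(M^{2n}, g, J)$ be a compact connected complex
manifold with a Hermitian metric.  Write $T$ and $\Omega$ for the torsion and
curvature of the Chern connection, and set
$S_{i \bj} = g^{k \bl} \Omega_{k \bl i \bj}$.  \emph{Hermitian curvature flow}
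(HCF), introduced by Streets and Tian \cite{ST}, is the equation
\begin{equation} \label{HCF}
\dt g = - S + Q.
\end{equation}
Here $Q$ is a real $(1,1)$ tensor which is quadratic in the torsion, that is, a
fixed linear combination of contractions of
$g^{-1} \otimes g^{-1} \otimes T \otimes \overline{T}$.  A variational principle
selects one such $Q$ in \cite{ST}, but the choice will not matter.

A K\"ahler-Einstein metric $g_0$ with $c_1(M) < 0$ or $c_1(M) = 0$ satisfies
$\Rc(g_0) = - \gl g_0$ with $\gl > 0$ or $\gl = 0$ respectively.  It is a fixed
point of
\begin{equation} \label{NHCF}
\dt g = - S + Q - \gl g,
\end{equation}
and also of the volume-normalized flow
\begin{equation} \label{VHCF}
\dt g = - S + Q + \frac{1}{n \Vol(g)} \left( \int_M \tr_g (S - Q) \, dV \right) g.
\end{equation}
The three flows differ only by rescaling.  Our aim is the following form of
\cite[Theorem 1.2]{ST}.  Convergence there refers to (\ref{VHCF}), written for
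unit volume, and the initial metric is assumed close to $g_0$ in $C^{\infty}$.

\begin{thm} \label{main}
Let $(M^{2n}, g_0, J)$ be a compact K\"ahler manifold with
$\Rc(g_0) = - \gl g_0$, $\gl \geq 0$.  There is $\delta > 0$ with the following
property.  If $\til{g}$ is a smooth Hermitian metric on $(M, J)$ and
$\brs{\til{g} - g_0}_{C^3} < \delta$, then the solutions to (\ref{HCF}),
(\ref{NHCF}) and (\ref{VHCF}) starting at $\til{g}$ exist for all time.  The
solutions to (\ref{NHCF}) and (\ref{VHCF}) converge to K\"ahler-Einstein metrics,
exponentially fast in every $C^k$ norm.
\end{thm}

The difficulty lies in the case $\gl = 0$, where the linearized operator has the
harmonic $(1,1)$-forms as its kernel.  Streets and Tian use the Calabi-Yau theorem
to show that $g_0$ is \emph{integrable}, meaning that this kernel is tangent to a
manifold of stationary metrics.  Following \cite{Simon}, \cite{CT},
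\cite{Sesum}, they then divide time into intervals, choose a new reference metric
on each, and pass decay from one interval to another by a compactness argument.
Smith \cite{Smith} extended the theorem to almost Hermitian structures.  General
stability theorems such as that of Pr\"uss, Simonett and Zacher \cite{PSZ} also
take a manifold of equilibria as their hypothesis.  For pluriclosed flow, which
requires a special $Q$ and pluriclosed initial data, see \cite{Streets} for
global convergence results.

The work closest to ours is that of Stolarski and Waldron \cite[\S 2]{SW}.  They
show that integrability is equivalent to \emph{almost-orthogonality}: the
component of the velocity in the kernel is small compared with the whole
velocity.  From this they obtain decay of the velocity by a blow-up argument.
Combined with the linearization and integrability from \cite{ST}, this is the
shortest earlier route to the theorem known to us.  Decay of the velocity also
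underlies the stability theorem of Bedulli and Vezzoni \cite{BV} for flows of
closed forms, where the velocity is exact.  The strategy of estimating the
velocity is thus not new.

What we add is that for HCF almost-orthogonality can be read off from the
equation.  Put $h = g - g_0$ and $F = S - Q + \gl g$, and let $\sq$ be the
$\del$-Laplacian of $g_0$.  We show that
\[
F = \sq h + \gl h + \del \delb \phi + E,
\]
where $\phi$ is a function and $E$ is small \emph{relative to the torsion}
$T = \del h$.  Pairing with $\del^* T$ removes $\phi$ and bounds $T$ by $F$.
Hence $E$ is small relative to $F$.  When $\gl = 0$, the harmonic part of $F$
comes from $E$ alone, so it is small relative to $F$ too.  The same identity gives
the linearization, and shows that the limit is K\"ahler.  The proof therefore needs
no Calabi-Yau theorem, implicit function theorem, Weitzenb\"ock formula, change of
reference metric or blow-up argument.  We quote only three textbook facts: the
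basic estimate of Hodge theory, an interpolation inequality, and short-time
existence for quasilinear parabolic systems.

The paper is arranged as follows.  Section 2 derives the identity above, section
3 bounds higher derivatives by the maximum principle, and section 4 proves
Theorem \ref{main}.  Section 5 contains a remark and two questions.  The curvature
estimates \cite[Theorem 1.1]{ST} play no role in our argument.  For completeness,
the appendix gives a short independent derivation of them.

\section{Differential Operators near a K\"ahler-Einstein Metric}

In holomorphic coordinates, the Chern torsion and curvature of $g$ are
\begin{equation} \label{coords}
T_{k i \bj} = \del_k g_{i \bj} - \del_i g_{k \bj}, \qquad
\Omega_{k \bl i \bj} = - \del_k \del_{\bl} g_{i \bj}
+ g^{p \bq} \del_k g_{i \bq} \del_{\bl} g_{p \bj},
\end{equation}
and $T_{\bl \bj k}$ denotes the conjugate of $T_{l j \bar{k}}$.

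Fix $g_0$ as in Theorem \ref{main} and let $D$ be its Chern connection, which is
also its Levi-Civita connection.  Norms, traces and adjoints refer to $g_0$ unless
stated otherwise.  We write $(\cdot, \cdot)$ and $\nm{\cdot}$ for the $L^2$ product
and norm, and $\nm{\psi}_1^2 = \nm{\psi}^2 + \nm{D \psi}^2$.  The symbol $*$ stands
for a linear combination of contractions, possibly involving conjugates.

We identify a tensor $\psi_{i \bj}$ with the form
$\psi_{i \bj} \, dz^i \wedge d\bar{z}^j$.  Thus if $g = g_0 + h$ then
\[
T = \del h, \qquad T_{k i \bj} = D_k h_{i \bj} - D_i h_{k \bj}.
\]
Since $g_0$ is K\"ahler, $\del = dz^k \wedge D_k$ and
$\del^* = - g_0^{k \bl} \iota_k D_{\bl}$, where $\iota_k$ is contraction with
$\del / \del z^k$.  In particular
\begin{equation} \label{adjoints}
(\del^* \del h)_{i \bj} = - g_0^{k \bl} D_{\bl} T_{k i \bj}, \qquad
(\del \del^* h)_{i \bj} = - g_0^{k \bl} D_i D_{\bl} h_{k \bj}.
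\end{equation}
Let $\sq = \del \del^* + \del^* \del$, and let $\Pi$ be the orthogonal projection
onto $\ker \sq$.  It annihilates the images of $\del$ and $\del^*$.  The basic
estimate of Hodge theory (G\aa rding's inequality together with the spectral gap of
$\sq$, see \cite[Ch.~0, \S 6]{GH}) says that every smooth form $\psi$ satisfies
\begin{equation} \label{hodge}
\nm{\psi}_1^2 \leq C \left( \nm{\del \psi}^2 + \nm{\del^* \psi}^2
+ \nm{\Pi \psi}^2 \right).
\end{equation}
We also recall the Gagliardo-Nirenberg inequality \cite{Nirenberg}: for each $k$
there is $\theta_k \in (0,1)$ such that
\begin{equation} \label{interp}
\brs{\psi}_{C^k} \leq C_k \nm{\psi}^{\theta_k} \brs{\psi}_{C^{k+1}}^{1 - \theta_k}.
\end{equation}

Set $F(h) = S(g) - Q(g) + \gl g$, so that (\ref{NHCF}) reads $\dt h = - F(h)$.  The
next lemma is the classical comparison of the two traces of $\Omega$ (cf.\
\cite[\S 2]{ST}), rewritten with respect to $g_0$.

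\begin{lemma} \label{identity}
If $g = g_0 + h \geq \frac{1}{2} g_0$, then
\begin{equation} \label{key}
F(h) = \sq h + \gl h + \del \delb \phi + E,
\end{equation}
where $\phi = \tr h - \log (\det g / \det g_0)$ and
\begin{equation} \label{Ebound}
\brs{E} \leq C \left( \brs{h} \brs{D T} + \brs{D h} \brs{T} \right).
\end{equation}
In particular, the linearization of $F$ at $h = 0$ is $L := \sq + \gl$.
\end{lemma}

\begin{proof}
By (\ref{coords}),
\begin{align*}
\Omega_{k \bl i \bj} - \Omega_{i \bl k \bj} &= - \del_{\bl} T_{k i \bj}
+ g^{p \bq} T_{k i \bq} \del_{\bl} g_{p \bj},\\
\Omega_{i \bl k \bj} - \Omega_{i \bj k \bl} &= - \del_i T_{\bl \bj k}
+ g^{p \bq} T_{\bl \bj p} \del_i g_{k \bq}.
\end{align*}
Add these and contract with $g^{k \bl}$.  With $u = \log (\det g / \det g_0)$, the
Einstein condition gives
\[
g^{k \bl} \Omega_{i \bj k \bl} = - \del_i \del_{\bj} \log \det g
= - \gl (g_0)_{i \bj} - \del_i \del_{\bj} u.
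\]
At the center of holomorphic normal coordinates for $g_0$, the first partial
derivatives of $g$ and $T$ are the components of $Dh$ and $DT$.  Therefore
\[
S_{i \bj} + \gl g_{i \bj} = \gl h_{i \bj} - \del_i \del_{\bj} u
- g^{k \bl} \left( D_{\bl} T_{k i \bj} + D_i T_{\bl \bj k} \right)
+ \left( g^{-1} * g^{-1} * Dh * T \right)_{i \bj}.
\]
Since $T_{\bl \bj k} = D_{\bl} h_{k \bj} - D_{\bj} h_{k \bl}$, formula
(\ref{adjoints}) gives
\[
- g_0^{k \bl} \left( D_{\bl} T_{k i \bj} + D_i T_{\bl \bj k} \right)
= (\sq h)_{i \bj} + \del_i \del_{\bj} \tr h.
\]
This proves (\ref{key}) with
\[
E = (g^{-1} - g_0^{-1}) * DT + g^{-1} * g^{-1} * Dh * T,
\]
where the last term includes $-Q$ because $T$ is linear in $Dh$.  The bound
(\ref{Ebound}) follows.  Finally, $\phi$ and $E$ vanish to second order at $h = 0$.
\end{proof}

\section{Higher Derivative Estimates}

In this section $g_0$ may be any Hermitian metric, with Chern connection $D$.  By
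(\ref{coords}),
\begin{equation} \label{quasilinear}
F(h) = - A h - B(x, h, Dh), \qquad
A = \tfrac{1}{2} g^{k \bl} \left( D_k D_{\bl} + D_{\bl} D_k \right),
\end{equation}
where $B$ is smooth in its arguments as long as $g_0 + h > 0$.  So (\ref{NHCF}) is a
strictly parabolic quasilinear system with scalar principal part.  For smooth initial
data, such a system has a unique smooth solution on a maximal interval $[0, \tau)$,
$\tau > 0$ \cite[Ch.~15, \S\S 7--8]{Taylor}.  The following is a standard
Bernstein-type estimate, as in \cite{Shi}.

\begin{lemma} \label{higher}
Let $t_1 \leq \tau$, and suppose that $g \geq \Lambda^{-1} g_0$ and
$\brs{h}_{C^2} \leq \Lambda$ on $[0, t_1)$.  Then $\brs{h}_{C^k} \leq C_k$ on
$[0, t_1)$ for all $k \geq 3$, where $C_k$ depends only on $k$, $g_0$, $Q$, $\gl$,
$\Lambda$ and an upper bound for $\brs{h(0)}_{C^k}$.  If $t_1 < \infty$, then
$t_1 < \tau$.
\end{lemma}

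\begin{proof}
Let $k \geq 3$ and assume inductively that $\brs{h}_{C^{k-1}}$ is bounded.  Apply
$D^j$ to the equation, for $j = k - 1$ or $j = k$, and commute it past $A$.  Because
$D^2 h$ is bounded, each resulting term of $(\dt - A) D^j h$ is either bounded or a
bounded multiple of $D^j h$ or $D^{j+1} h$.  By uniform ellipticity and
Cauchy-Schwarz, $u_j = \brs{D^j h}^2$ satisfies
\[
\left( \dt - A \right) u_j \leq - c u_{j+1} + C (1 + u_j), \qquad j = k - 1, k.
\]
Put $f = u_k + c^{-1}(C + 1) u_{k-1}$.  As $u_{k-1}$ is bounded,
\[
\left( \dt - A \right) f \leq - u_k + C' \leq - f + C''.
\]
The maximum principle gives $f \leq \max \{ C'', \sup_M f(0) \}$, which completes the
induction.

If $t_1 = \tau < \infty$, then $\dt h$ is bounded in every $C^k$.  So $g(t)$
converges smoothly to a metric as $t \to \tau$, and restarting the flow there
contradicts maximality.
\end{proof}

\section{Stability}

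We return to the K\"ahler-Einstein metric $g_0$.  Constants $C$ depend only on $g_0$
and $Q$.  Let $F'(h)$ denote the linearization of $F$ at $h$.

\begin{prop} \label{coercive}
There are $\eps, \mu > 0$ such that if $\brs{h}_{C^2} \leq \eps$, then
$g \geq \frac{1}{2} g_0$, and $F = F(h)$ satisfies
\[
\nm{T}_1 \leq C \nm{F}, \qquad \left( F'(h) F, F \right) \geq \mu \nm{F}^2.
\]
\end{prop}

\begin{proof}
We decrease $\eps$ finitely many times, beginning with a value which ensures
$g \geq \frac{1}{2} g_0$.  Since $T = \del h$, we have $\del T = 0$ and $\Pi T = 0$.
So (\ref{hodge}) and (\ref{Ebound}) give
\begin{equation} \label{TE}
\nm{T}_1 \leq C \nm{\del^* T}, \qquad \nm{E} \leq C \eps \nm{\del^* T}.
\end{equation}
Pair (\ref{key}) with $\del^* T$.  The terms $\del \del^* h$ and $\del \delb \phi$ drop
out because $\del^2 = 0$, leaving
\begin{equation} \label{pairing}
\re (F, \del^* T) = \nm{\del^* T}^2 + \gl \nm{T}^2 + \re (E, \del^* T)
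\geq \tfrac{1}{2} \nm{\del^* T}^2.
\end{equation}
Hence $\nm{\del^* T} \leq 2 \nm{F}$.  By (\ref{TE}), this proves the first claim and
also shows that $\nm{E} \leq C \eps \nm{F}$.

Next, we have $(LF, F) = \nm{\del F}^2 + \nm{\del^* F}^2 + \gl \nm{F}^2$.  If
$\gl > 0$, then $\nm{\Pi F}^2 \leq \gl^{-1} (LF, F)$.  If $\gl = 0$, then (\ref{key})
gives $\Pi F = \Pi E$, so $\nm{\Pi F} \leq C \eps \nm{F}$.  In either case,
(\ref{hodge}) yields for small $\eps$
\begin{equation} \label{gap}
(LF, F) \geq 2 \mu \nm{F}_1^2,
\end{equation}
with $\mu > 0$ independent of $\eps$.

Finally, $L = F'(0)$, so (\ref{quasilinear}) shows that
\[
\left( F'(h) - L \right) v = \alpha * D^2 v + \beta * Dv + \gamma * v, \qquad
\brs{\alpha} + \brs{D \alpha} + \brs{\beta} + \brs{\gamma} \leq C \eps,
\]
where $\alpha$ is a multiple of $g^{-1} - g_0^{-1}$.  One integration by parts gives
$\brs{((F'(h) - L) v, v)} \leq C \eps \nm{v}_1^2$.  Take $v = F$, choose $\eps$ with
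$C \eps \leq \mu$, and use (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps$ and $\mu$ as above and let $\delta < \min \{ 1, \eps \}$.  Let
$g_0 + h(t)$, $t \in [0, \tau)$, be the maximal solution to (\ref{NHCF}) starting at
$\til{g}$, and set
\[
t_1 = \sup \left\{ t < \tau : \brs{h}_{C^2} \leq \eps \mbox{ on } [0, t] \right\} > 0.
\]
Since $\dt F = - F'(h) F$, Proposition \ref{coercive} gives
\[
\frac{d}{dt} \nm{F}^2 \leq - 2 \mu \nm{F}^2 \qquad \mbox{on } [0, t_1).
\]
At time zero $\nm{F} \leq C \delta$, because $F(0) = 0$.  Thus
$\nm{\dt h} \leq C \delta e^{- \mu t}$, and
\begin{equation} \label{cauchy}
\nm{h(t') - h(t)} \leq C \delta e^{- \mu t}, \qquad 0 \leq t \leq t' < t_1.
\end{equation}
In particular $\nm{h} \leq C \delta$ on $[0, t_1)$.  Lemma \ref{higher} gives
$\brs{h}_{C^3} \leq C$ there, with $C$ independent of $\delta$ and $t_1$.  So by
(\ref{interp}),
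\[
\brs{h}_{C^2} \leq C \delta^{\theta_2} \leq \eps / 2 \qquad \mbox{on } [0, t_1),
\]
once $\delta$ is small.  If $t_1$ were finite, Lemma \ref{higher} would give
$t_1 < \tau$, and $\brs{h}_{C^2} \leq \eps$ would persist beyond $t_1$.  Hence
$t_1 = \tau = \infty$.

Lemma \ref{higher} now bounds every $C^k$ norm of $h$ uniformly in time.  By
(\ref{cauchy}) and (\ref{interp}), $h(t)$ converges exponentially in every $C^k$ to
some $h_{\infty}$, with $\brs{h_{\infty}}_{C^2} \leq \eps$ and $F(h_{\infty}) = 0$.  By
the first claim of Proposition \ref{coercive}, $g_{\infty} = g_0 + h_{\infty}$ has no
torsion.  So it is K\"ahler, $Q = 0$, $S = \Rc$, and the equation $F(h_{\infty}) = 0$
says that $\Rc(g_{\infty}) = - \gl g_{\infty}$.

It remains to rescale.  The tensor $S - Q$ is unchanged when $g$ is multiplied by a
positive constant.  So for a positive function $c(t)$ with $c(0) = 1$, the metrics
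$\hat{g}(s) = c(t) g(t)$, where $s = \int_0^t c$, satisfy
\[
\frac{\del}{\del s} \hat{g} = - S(\hat{g}) + Q(\hat{g}) + r \hat{g}, \qquad
r = \frac{1}{c} \left( \frac{c'}{c} - \gl \right).
\]
This change of variables can be reversed, so uniqueness carries over.  The choice
$c = e^{\gl t}$ gives the solution to (\ref{HCF}) for all $s \geq 0$.  The choice
$c = (\Vol(\til{g}) / \Vol(g(t)))^{1/n}$ makes the volume of $\hat{g}$ constant, which
forces $r$ to be the coefficient in (\ref{VHCF}).  In this case $c$ converges
exponentially to some $c_{\infty} > 0$.  Hence $s$ is comparable to $t$, and
$\hat{g}(s)$ exists for all $s \geq 0$ and converges exponentially to
$c_{\infty} g_{\infty}$.
\end{proof}

\section{Further Questions}

The existence of nearby Ricci-flat metrics, which is an input in \cite{ST}, is here a
consequence.  Suppose that $\gl = 0$ and that $\til{g}$ is K\"ahler.  By
(\ref{pairing}), $\frac{d}{dt} \nm{T}^2 = - 2 \re (F, \del^* T) \leq 0$, so $T$
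vanishes for all time.  Then $F = - \del \delb \log (\det g / \det g_0)$ is exact, and
$g_{\infty}$ lies in the K\"ahler class of $\til{g}$.

When $\til{g}$ is not K\"ahler, the harmonic part of $h$ moves with velocity $- \Pi E$.
It would be interesting to know for which $Q$ the limiting class can be computed from
$\til{g}$ without solving the flow.  One may also ask whether (\ref{key}) has an
analogue in the setting of \cite{Smith}, where $J$ evolves as well.

\section{Appendix: Curvature Estimates}

This appendix is not needed for Theorem \ref{main}.  It recovers
\cite[Theorem 1.1]{ST}.  The method is that of Shi \cite{Shi}, as it is in \cite{ST}.
The only saving is that counting weights replaces the exact evolution equations.  Here
$\N$ and all norms are those of $g(t)$.

\begin{thm}
Let $g(t)$, $t \in [0, \tau)$, be a maximal solution to (\ref{HCF}) on a compact
manifold.  Suppose that $\brs{\Omega}, \brs{\N T}, \brs{T}^2 \leq K$ at $t = 0$, where
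$K > 0$.  There are constants $c_0(n, Q) > 0$ and $C_m(n, Q)$ such that
$\tau > c_0 / K$ and
\[
\brs{\N^m \Omega} + \brs{\N^{m+1} T} \leq C_m K t^{-m/2}, \qquad 0 < t \leq c_0 / K.
\]
If $\tau < \infty$, then $\brs{\Omega} + \brs{\N T} + \brs{T}$ is unbounded as
$t \to \tau$.
\end{thm}

\begin{proof}
Give $\N^j T$ weight $j + 1$ and $\N^j \Omega$ weight $j + 2$, and let $\dt$ add $2$ to
the weight.  For expressions of weight $w$, write $X \equiv Y$ if $X - Y$ is a universal
sum of $*$-products of at least two of these tensors, with weights adding up to $w$.
This relation is preserved by $\N$, and covariant derivatives commute modulo it.  The
Bianchi identities give
\begin{gather*}
\Omega_{k \bj i \bl} - \Omega_{i \bj k \bl} = \N_{\bj} T_{i k \bl},\\
\N_i \Omega_{p \bq k \bl} \equiv \N_p \Omega_{i \bq k \bl}, \qquad
\N_{\bj} \Omega_{i \bq k \bl} \equiv \N_{\bq} \Omega_{i \bj k \bl}.
\end{gather*}
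Let $v = \dt g \equiv - S$ and
$\Delta = \frac{1}{2} g^{p \bq} (\N_p \N_{\bq} + \N_{\bq} \N_p)$.  Differentiating
$\Gamma_{i k}^p = g^{p \bl} \del_i g_{k \bl}$ gives
$\dt \Gamma_{i k}^p = g^{p \bl} \N_i v_{k \bl}$.  Since
$T_{i k}^p = \Gamma_{i k}^p - \Gamma_{k i}^p$ and
$\Omega_{i \bj k}^p = - \del_{\bj} \Gamma_{i k}^p$, we find
\begin{align*}
\dt T_{i k \bl} &\equiv \N_k S_{i \bl} - \N_i S_{k \bl}
\equiv g^{p \bq} \N_p \left( \Omega_{k \bq i \bl} - \Omega_{i \bq k \bl} \right)
\equiv \Delta T_{i k \bl},\\
\dt \Omega_{i \bj k \bl} &\equiv \N_{\bj} \N_i S_{k \bl}
\equiv g^{p \bq} \N_p \N_{\bj} \Omega_{i \bq k \bl} \equiv \Delta \Omega_{i \bj k \bl}.
\end{align*}
As $[\dt, \N] X = \N v * X$, it follows that $(\dt - \Delta) X \equiv 0$ whenever $X$ is
$\N^j T$ or $\N^j \Omega$.

Put $y_1 = \brs{T}$, and $y_w^2 = \brs{\N^{w-1} T}^2 + \brs{\N^{w-2} \Omega}^2$ for
$w \geq 2$.  Then $(\dt - \Delta) y_1^2 \leq C y_1^2 (y_2 + y_1^2)$, and for $w \geq 2$
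\begin{equation} \label{weights}
\left( \dt - \Delta \right) y_w^2 \leq - c y_{w+1}^2
+ C y_w \sum_{\substack{i_1 + \dots + i_r = w + 2 \\ 1 \leq i_1, \dots, i_r \leq w}}
y_{i_1} \cdots y_{i_r}.
\end{equation}
Here we have absorbed the only other term, $C y_w y_1 y_{w+1}$, by Cauchy-Schwarz.
Rescale so that $K = 1$.  The function $f = 1 + y_1^4 + y_2^2$ is initially at most $4$
and satisfies $(\dt - \Delta) f \leq C f^{3/2}$.  By the maximum principle there is
$c_0(n, Q) > 0$ such that $f \leq 8$ for all $t \leq c_0$ in $[0, \tau)$.

We claim that on any bounded time interval starting at $0$ on which $f$ is bounded,
$y_w^2 \leq C t^{2 - w}$ for all $w \geq 2$.  The constant depends only on $w$, $n$,
$Q$ and these two bounds.  Let $w \geq 3$ and assume the claim for smaller indices.
Consider (\ref{weights}) with index $j$, where $3 \leq j \leq w$.  A product containing
$y_j$ is at most $C y_j$, as its other factors have total weight $2$.  Any other product
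is at most $C t^{(2-j)/2}$, by induction and because
$\sum_a \max \{ i_a - 2, 0 \} \leq j - 2$.  Hence
\[
\left( \dt - \Delta \right) \left( t^{j-2} y_j^2 \right)
\leq - c t^{j-2} y_{j+1}^2 + C t^{j-3} y_j^2 + C,
\]
while $(\dt - \Delta) y_2^2 \leq - c y_3^2 + C$.  For small $\eta > 0$ it follows that
\[
\left( \dt - \Delta \right) \sum_{j=2}^w \eta^j t^{j-2} y_j^2 \leq C,
\]
and the maximum principle proves the claim.

Finally, suppose that $\tau < \infty$ and that $f$ is bounded on $[0, \tau)$.  By the
claim, $v$, $\N v$ and $\N^2 v$ are bounded on $[\tau/2, \tau)$.  On this interval
$g(t)$ is therefore uniformly equivalent to $g(\tau/2)$.  Let $D$ be the Chern
connection of $g(\tau/2)$ and put $\Upsilon = \N - D$.  From
\[
\dt \Upsilon = g^{-1} * \N v, \qquad
\dt D \Upsilon = g^{-1} * \left( \N^2 v + \Upsilon * \N v \right)
\]
we see that $\Upsilon$, and then $D \Upsilon$, are bounded.  Since
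$Dg = g * \Upsilon$, the metric is bounded in $C^2$.  This contradicts Lemma
\ref{higher}, applied with $\gl = 0$ and background $g(\tau/2)$.  So $f$ is unbounded
whenever $\tau < \infty$.  In particular $\tau > c_0$, and the claim gives the stated
estimates.
\end{proof}

\end{document}
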